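\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Barth's restriction theorem in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

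\begin{abstract}
Let $E$ be a stable reflexive sheaf of rank $r$ on the complex projective space $\PP^n$. For $r\le 2n-5$ we determine when the restriction of $E$ to a general hyperplane is not stable. Up to dual and twist, this happens exactly for null correlation bundles, for sheaves with $c_1\in\{0,-1\}$ containing $\Omega_{\PP^n}(1)$, and for one type of rank $5$ bundle on $\PP^5$. For $r\le 2n-4$ we solve the same problem for semistability. Both bounds are optimal for every $n\ge 4$.
\end{abstract}
\maketitle

\section{Introduction}

Many questions about vector bundles on a complex projective space are attacked by passing to a hyperplane, so it is important to know whether stability survives this passage. Throughout, stability means slope stability. The theorems of Mehta and Ramanathan \cite{MR}, Flenner \cite{Fle} and Langer \cite{Lan} show that stability and semistability are preserved on a general hypersurface of sufficiently large degree. For a hyperplane $H\subset\PP^n$ both properties can be lost, as one sees from the decomposition
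\begin{align}\label{split}
\Omega_{\PP^n}(1)|_H\cong \Omega_H(1)\oplus\oh_H .
\end{align}
A restriction theorem for hyperplanes must therefore come with a list of exceptions.

In 1977, Barth \cite{Bar} found this list in rank $2$. A stable $2$-bundle on $\PP^n$, $n\ge3$, is stable on a general hyperplane unless it is a twist of a null correlation bundle on $\PP^3$. In 1980, Maruyama \cite{Mar} proved that semistability is always preserved in rank less than $n$. In 1982, Ein, Hartshorne and Vogelaar \cite{EHV} obtained the analogue of Barth's theorem in rank $3$. We know of no published classification of the stable exceptions in larger rank. Thus the following problem remains.

\begin{prob}\label{prob}
For $r\ge4$, determine the stable (resp.\ semistable) reflexive sheaves of rank $r$ on $\PP^n$ whose restriction to a general hyperplane is not stable (resp.\ not semistable).
\end{prob}

In this paper we solve Problem \ref{prob} for $r\le 2n-5$ (resp.\ $r\le 2n-4$). For a given rank this leaves only the dimensions $n\le r/2+2$, where we give examples but no classification. There are three main results. The first one concerns stability.

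\begin{theorem}\label{main1}
Let $E$ be a stable reflexive sheaf of rank $r$ on $\PP^n$, with $2\le r\le 2n-5$. The restriction of $E$ to a general hyperplane is not stable if and only if, up to dual and twist, one of the following holds:
\begin{enumerate}
\item $n$ is odd and $E$ is a null correlation bundle;
\item $c_1(E)\in\{0,-1\}$ and $E$ has a subsheaf isomorphic to $\Omega_{\PP^n}(1)$;
\item $n=5$ and $E\cong\wedge^2N/\oh_{\PP^5}$, where $N$ is a null correlation bundle.
\end{enumerate}
\end{theorem}

Case (2) occurs for vector bundles of every rank $r\ge n$, with both values of $c_1$ (Example \ref{ex:bundles}). The bundle in (3) is the one from which Horrocks \cite{Hor} derived his $3$-bundles on $\PP^5$.

Next, we extend Maruyama's theorem on $\PP^n$ to almost twice its range.

\begin{theorem}\label{main2}
Let $E$ be a semistable reflexive sheaf of rank $r\le 2n-4$ on $\PP^n$. The restriction of $E$ to a general hyperplane is not semistable if and only if, up to dual and twist, $c_1(E)=-1$ and $E$ has a subsheaf isomorphic to $\Omega_{\PP^n}(1)$.
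\end{theorem}

Applying these theorems repeatedly gives a statement with purely numerical hypotheses.

\begin{corollary}
Let $E$ be a reflexive sheaf of rank $r$ on $\PP^n$ and $\Lambda$ a general linear subspace.
\begin{enumerate}
\item If $E$ is stable, $c_1(E)\not\equiv0,\pm1\pmod r$ and $2\dim\Lambda\ge r+3$, then $E|_\Lambda$ is stable.
\item If $E$ is semistable, $c_1(E)\not\equiv\pm1\pmod r$ and $2\dim\Lambda\ge r+2$, then $E|_\Lambda$ is semistable.
\end{enumerate}
\end{corollary}

Finally, we show that new exceptions appear as soon as either bound is exceeded.

\begin{theorem}\label{main3}
For every $n\ge4$, Theorem \ref{main1} fails in rank $2n-4$ and Theorem \ref{main2} fails in rank $2n-3$.
\end{theorem}

The proofs rest on the descent argument of Grauert and M\"ulich \cite{GM}, as presented in \cite{HL,OSS}. The comparison of two hyperplanes along their intersection goes back to Maruyama \cite{Mar}. Differentiating a section along the family of hyperplanes is the method of \cite{EHV,GP}. Our approach is to follow a destabilizing subsheaf of rank $\rho$ down a whole flag of linear subspaces. Its multiplicity grows at every step, which forces $r$ to be at least about $\rho(n-\rho)$. In our range this leaves $\rho=1$ and one boundary case. When $\rho=1$, the number of sections must grow by exactly one at some step, and we show that this produces a homomorphism $\Omega_{\PP^n}(1)\to E$.

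\section{Preliminaries}

\subsection{Families of subsheaves on linear subspaces}

We work over $\CC$ and refer to \cite{HL,OSS} for the basic theory of stable sheaves. Let $\PP^n=\PP(V)$ be the space of lines in $V$ and put $Q=T_{\PP^n}(-1)$. For a linear subspace $\Lambda=\PP(\widehat\Lambda)$ we write $E_\Lambda$ for $E|_\Lambda$. The word \emph{general} means outside a countable union of proper closed subsets. This does not affect the theorems, because stability and semistability are open conditions.

Restriction to a general linear subspace preserves torsion freeness, reflexivity and the exactness of a given sequence, and it commutes with duals (see \cite[Section 1.1]{HL}). It does not decrease the maximal slope $\mu_{\max}$. The Harder--Narasimhan (H-N) filtration of a torsion free sheaf can be refined to a filtration with stable quotients. We call their reflexive hulls the \emph{stable factors} of the sheaf.

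Modulo sheaves supported in codimension $2$, the semistable sheaves of a fixed slope $\nu$ form an abelian category of finite length, whose simple objects are the stable sheaves (cf.\ \cite[Section 1.6]{HL}). Consequently, if $G$ is reflexive and $\mu_{\max}(G)=\nu$, then the evaluation map
\begin{align}\label{socle}
\bigoplus_F F\otimes\Hom(F,G)\longrightarrow G
\end{align}
is injective with saturated image. Here $F$ runs over the isomorphism classes of stable reflexive sheaves of slope $\nu$. The finitely many nonzero summands are called the \emph{isotypic subsheaves} of $G$. The quotient of $G$ by a saturated subsheaf of slope $\nu$ has $\mu_{\max}\le\nu$.

\begin{theorem}[Maruyama \cite{Mar}]\label{maruyama}
A semistable torsion free sheaf of rank less than $m$ on $\PP^m$ is semistable on a general hyperplane.
\end{theorem}

Let $\mathcal M_j$ be the Grassmannian of linear subspaces of codimension $j$ in $\PP^n$, where $1\le j\le n-2$. Its universal family $\mathcal U_j$ has two projections
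\[
\xymatrix{
\mathcal U_j\ar[d]_{p}\ar[r]^-{q}&\mathcal M_j\\
\PP^n.}
\]
Let $E$ be a reflexive sheaf on $\PP^n$. By a \emph{family of subsheaves} $S_\Lambda\subset E_\Lambda$ we mean the restrictions of a saturated subsheaf $\mathcal S\subset p^*E$ to the general fibers of $q$. Every saturated subsheaf of $E_\Lambda$ that is defined intrinsically, such as the first step of the H-N filtration, belongs to such a family. Indeed, the corresponding subsheaf on the geometric generic fiber of $q$ is Galois invariant.

Differentiation along the fibers of $p$ gives a homomorphism $T_{\mathcal U_j/\PP^n}\otimes\mathcal S\to p^*E/\mathcal S$. On a general $\Lambda$ it takes the form
\begin{align}\label{sff}
\phi\colon U\otimes\Omega_\Lambda(1)\otimes S_\Lambda\longrightarrow E_\Lambda/S_\Lambda,\qquad U:=V/\widehat\Lambda .
\end{align}
We call $\phi$ the \emph{second fundamental form} of the family. At a general point $x$, it is the differential of the rational map that sends $\Lambda\in p^{-1}(x)$ to the subspace $S_\Lambda(x)$ of the fiber $E(x)$. We say that the family \emph{descends} if $S_\Lambda=E'_\Lambda$ for a saturated subsheaf $E'\subset E$.

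\begin{lemma}\label{descent}
A family of subsheaves descends if $\phi=0$. This is the case if, for general $\Lambda$ and a general hyperplane $\Lambda'\subset\Lambda$, the subsheaf $S_\Lambda|_{\Lambda'}$ of $E_{\Lambda'}$ depends only on $\Lambda'$.
\end{lemma}
\begin{proof}
If $\phi=0$, then $S_\Lambda(x)$ is constant on the general fiber of $p$, which is irreducible. So it defines a subspace of the generic stalk of $E$, and hence a saturated subsheaf $E'$.

Now let $x\in\Lambda'$ and let $h\in\Omega_\Lambda(1)(x)$ be an equation of $\Lambda'$. Then $U\otimes h$ is the tangent space at $\Lambda$ to the family of subspaces containing $\Lambda'$. Under the second hypothesis $\phi$ vanishes on $U\otimes h$ for general $(x,h)$, so $\phi=0$.
\end{proof}

\begin{lemma}\label{trivial}
A reflexive sheaf on $\PP^n$ which is trivial on a general linear subspace of dimension at least $2$ is trivial.
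\end{lemma}
\begin{proof}
It suffices to treat a reflexive sheaf $G$ on $\PP^m$, $m\ge3$, with $G_H\cong\oh_H^{\oplus s}$. All the maps $H^1(G(t-1))\to H^1(G(t))$ are onto, and $H^1(G(t))=0$ for $t\ll0$ by reflexivity. Hence $H^1(G(-1))=0$ and the sections of $G_H$ lift. We obtain an injection $\oh^{\oplus s}\to G$ of reflexive sheaves with the same rank and $c_1$, which is an isomorphism.
\end{proof}

\begin{lemma}\label{nonzero}
Let $E$ be a stable reflexive sheaf of rank at least $2$ and $\Lambda\in\mathcal M_j$ a general subspace. Suppose that $\mu_{\max}(E_\Lambda)=0$ and $W:=H^0(E_\Lambda)\ne0$. Then $G:=E_\Lambda/(W\otimes\oh_\Lambda)$ is torsion free, $\mu_{\max}(G)\le0$, and the second fundamental form of the family $W\otimes\oh_\Lambda$ is nonzero. In particular, $\Hom(\Omega_\Lambda(1),G)\neq0$.
\end{lemma}
\begin{proof}
The first two assertions follow from (\ref{socle}). Note that $c_1(E)\le0$. If the family descends to $E'$, then $c_1(E')=0$, so $E'=E$ by stability. Then $E$ is trivial by Lemma \ref{trivial}, a contradiction.
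\end{proof}

\subsection{Null correlation bundles}

A skew form $\omega\in\wedge^2V^\vee=H^0(\Omega_{\PP^n}(2))$ defines a homomorphism $Q\to\oh(1)$, whose kernel we denote by $K_\omega$. Outside $\PP(\ker\omega)$ it is a subbundle with fibers $x^\perp/x$. When $\omega$ is nondegenerate, $n=2t+1$ and $N=K_\omega$ is a \emph{null correlation bundle}; we always assume $t\ge1$. It is a symplectic bundle of rank $2t$, and it is nontrivial on a line exactly when that line is isotropic (see \cite{OSS}).

The bundle $N$ is homogeneous on $\PP^{2t+1}=Sp_{2t+2}/P_1$. For a partition $\lambda=(\lambda_1,\dots,\lambda_t)$, let $N_\lambda$ be the bundle associated with $N$ by the irreducible representation of $Sp_{2t}$ of highest weight $\lambda$. Then $N_\lambda(a)$ is the irreducible homogeneous bundle of highest weight $(a,\lambda_1,\dots,\lambda_t)$.

\begin{proposition}\label{nc}
Let $N$ be a null correlation bundle on $\PP^{2t+1}$.
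\begin{enumerate}
\item The bundles $N_\lambda$ are stable of slope $0$ and pairwise non-isomorphic.
\item $H^1(N)=0$, and $\Hom(\Omega(1),N)$ is spanned by the surjection dual to $N\subset Q$.
\item $\Hom(\Omega(1),\sEnd(N)/\oh)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We apply the Borel--Bott--Weil theorem \cite{Bott}; the half sum of the positive roots is $(t+1,t,\dots,1)$. In particular, $H^0(N_\lambda(a))\ne0$ if and only if $a\ge\lambda_1$. It follows that $\Hom(N_\lambda,N_\kappa)=0$ for $\lambda\neq\kappa$. Stability is the theorem of Ramanan and Umemura \cite{Ram,Ume}. This proves (1).

The same theorem shows that $N$ has no cohomology and that $h^1(N(-1))=1$. The Euler sequence then gives $h^0(Q\otimes N)=1$, whence (2).

For (3), write $\sEnd(N)/\oh=N_{(2)}\oplus N_{(1,1)}$, where the second summand is absent if $t=1$. Both $N\otimes N_{(2)}$ and $N_{(2)}(1)$ have no sections, so the sequence $0\to N\to Q\to\oh(1)\to0$ yields $H^0(Q\otimes N_{(2)})=0$. The bundle $N_{(1,1)}$ has no sections. The bundle $N_{(1,1)}(-1)$ has no cohomology, since the weight $(t,t+1,t,\dots)$ is singular. Thus $H^0(Q\otimes N_{(1,1)})=0$ by the Euler sequence.
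\end{proof}

Barth's theorem starts our induction. We need it for reflexive sheaves, so we recall the proof.

\begin{theorem}[Barth \cite{Bar}]\label{barth}
Let $E$ be a stable reflexive sheaf of rank $2$ on $\PP^3$ which is not stable on a general plane $H$. Then $E$ is a twist of a null correlation bundle.
\end{theorem}
\begin{proof}
By Theorem \ref{maruyama}, $E_H$ is semistable. So we may assume that $c_1(E)=0$ and $H^0(E_H)\neq0$. By Lemma \ref{nonzero}, there are an exact sequence $0\to\oh_H\to E_H\to I_Z\to0$ and a nonzero map $\Omega_H(1)\to I_Z$. The image of this map is the ideal of a point, and $Z\ne\emptyset$ by Lemma \ref{trivial}. Hence $Z$ is a reduced point and $c_2(E)=1$.

Since $H^1(E_H(t))=0$ for $t\ge0$, we have $H^2(E)=0$. Riemann--Roch now gives $c_3(E)/2=\chi(E)\le0$. By \cite[Proposition 2.6]{Har}, $E$ is locally free. So it is a null correlation bundle by \cite[Chapter II, Lemma 4.3.2]{OSS}.
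\end{proof}

\subsection{Homomorphisms from the cotangent bundle}

Recall that $Q$ is stable of slope $1/n$. Thus every nonzero torsion free quotient of $Q$ has $c_1\ge1$.

\begin{lemma}\label{subQ}
Let $K\subset Q$ be a nonzero saturated subsheaf with $c_1(K)=0$. Then either $K=V'\otimes\oh$ for a subspace $V'\subset V$, or $K$ has rank $n-1$ and equals $K_\omega$ for some $\omega$.
\end{lemma}
\begin{proof}
Put $k=\rk K$. The preimage of $K$ in $V\otimes\oh$ is saturated, of rank $k+1$, and has $c_1=-1$. It defines a rational map $\PP^n\dashrightarrow Gr(k+1,V)$ with linear Pl\"ucker coordinates. The closure of its image is thus a linear subspace of the Grassmannian. So the corresponding subspaces of $V$ either all contain a fixed $V'$ of dimension $k$, or all lie in a fixed subspace of dimension $k+2$.

In the first case $V'\otimes\oh\to K$ is an injection of reflexive sheaves with the same rank and $c_1$, hence an isomorphism. In the second case the fixed subspace contains every $x\in\PP^n$, so $k=n-1$. Then $(Q/K)^{\vee\vee}=\oh(1)$ and $K=K_\omega$.
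\end{proof}

\begin{proposition}\label{omega}
Let $E$ be a stable reflexive sheaf on $\PP^n$, $n\ge3$, with $2\le\rk E<2n$. Suppose that $c_1(E)\le0$ and $\Hom(\Omega(1),E)\ne0$.
\begin{enumerate}
\item Either $E$ is a null correlation bundle, or $\Omega(1)\subset E$ and $c_1(E)\in\{0,-1\}$.
\item If $c_1(E)=-1$, then all the H-N slopes of $E_H$ lie in $[-\frac1{n-1},0]$ for a general hyperplane $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $J$ be the image of a nonzero map $\Omega(1)\to E$. If $\rk J=n$, then $\Omega(1)\subset E$ and $-1/n\le\mu(E)\le0$, so $c_1(E)\in\{0,-1\}$. If $\rk J<n$, then $c_1(J)\ge0$. Stability gives $J^{\vee\vee}=E$ and $c_1(E)=0$. Hence $E^\vee=J^\vee$ is a saturated subsheaf of $Q$ with $c_1=0$ and without sections. By Lemma \ref{subQ}, $E^\vee=K_\omega$. Since $\ker\omega\subset H^0(K_\omega)$, the form $\omega$ is nondegenerate.

(2) Every nonzero subsheaf of $E$ has $c_1\le-1$. Thus $C=E/\Omega(1)$ has $c_1(C)=0$, and each of its subsheaves has $c_1\le0$. Modulo torsion supported in codimension $2$, the sheaf $C$ is therefore zero or semistable of slope $0$. As $\rk C<n$, the assertion follows from Theorem \ref{maruyama} and (\ref{split}).
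\end{proof}

\section{Subsheaves of maximal slope on linear subspaces}

Throughout this section, $E$ is a stable reflexive sheaf of rank $r\ge2$ on $\PP^n$, and $\Lambda_1\supset\Lambda_2\supset\cdots$ is a general flag with $\Lambda_j$ of codimension $j$. No upper bound on $r$ is needed.

\subsection{Growth of multiplicities}

Fix a rational number $\nu$ and a positive integer $\rho<r$.

\begin{definition}
If $\mu_{\max}(E_{\Lambda_j})=\nu$, we denote by $w_j$ the maximum of $\dim\Hom(F,E_{\Lambda_j})$, where $F$ runs over the stable reflexive sheaves of rank $\rho$ and slope $\nu$ on $\Lambda_j$.
\end{definition}

By (\ref{socle}), we have $\rho\,w_j\le r$.

\begin{proposition}\label{growth}
Let $1\le j\le n-2$. Suppose that $\mu_{\max}(E_{\Lambda_j})=\mu_{\max}(E_{\Lambda_{j+1}})=\nu$ and $w_j\ge1$. Suppose also that every stable reflexive subsheaf of $E_{\Lambda_j}$ of rank $\rho$ and slope $\nu$ is stable on a general hyperplane. Then $w_{j+1}>w_j$.
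\end{proposition}
\begin{proof}
Write $\Lambda=\Lambda_j$ and $\Lambda'=\Lambda_{j+1}$. Clearly $w_{j+1}\ge w_j$. Assume that both are equal to $w$. Let $S_\Lambda=\bigoplus_i F_i^{\oplus w}$ be the sum of those isotypic subsheaves of $E_\Lambda$ which have multiplicity $w$ and whose stable factor has rank $\rho$.

The sheaves $F_i|_{\Lambda'}$ are stable and reflexive. Since $w_{j+1}=w$, they are pairwise non-isomorphic, and each $F_i^{\oplus w}|_{\Lambda'}$ is a whole isotypic subsheaf of $E_{\Lambda'}$. So for fixed $\Lambda'$ there are only finitely many possibilities for $S_\Lambda|_{\Lambda'}$. The subspaces $\Lambda\supset\Lambda'$ form an irreducible family, hence $S_\Lambda|_{\Lambda'}$ depends only on $\Lambda'$. By Lemma \ref{descent}, the family descends to a subsheaf of slope $\nu\ge\mu(E)$. By stability, $S_\Lambda=E_\Lambda$.

It follows that $\End(E_\Lambda)\otimes\oh_\Lambda$ is a direct summand of $\sEnd(E_\Lambda)$, and that its restriction to $\Lambda'$ is $\End(E_{\Lambda'})\otimes\oh_{\Lambda'}$. By Lemmas \ref{descent} and \ref{trivial}, it descends to a trivial subsheaf of the reflexive sheaf $\sEnd(E)$. Its rank is at least $2$, because $\rho<r$. This contradicts $\End(E)=\CC$.
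\end{proof}

\subsection{Growth of sections}

We now take $\rho=1$ and $\nu=0$, so that $w_j=h^0(E_{\Lambda_j})$. The following proposition is the key step of the paper.

\begin{proposition}\label{key}
Let $1\le j\le n-3$. Suppose that $H^0(E_{\Lambda_1})\ne0$, $\mu_{\max}(E_{\Lambda_{j+1}})=0$ and $w_{j+1}\le w_j+1$. Then $\Hom(\Omega_{\PP^n}(1),E)\ne0$.
\end{proposition}
\begin{proof}
We have $\mu_{\max}(E_{\Lambda_i})=0$ for $1\le i\le j+1$. So Proposition \ref{growth} gives
\begin{align}\label{chain}
1\le w_1<w_2<\dots<w_j<w_{j+1}=w_j+1 .
\end{align}
Put $\Lambda=\Lambda_j$, $W_\Lambda=H^0(E_\Lambda)$ and $G=E_\Lambda/(W_\Lambda\otimes\oh_\Lambda)$.

\medskip
\textbf{Step 1.} \emph{A nonzero map $f\colon\Omega_\Lambda(1)\to G$ has generic rank at least $2$ and does not vanish along a divisor.}

The second assertion holds because $\Omega_\Lambda(2)$ is stable of positive slope, while $\mu_{\max}(G)\le0$. Suppose that $f$ has rank one. The reflexive hull of its image is $\oh(c)$ with $c\le0$ and $\Hom(\Omega_\Lambda(1),\oh(c))\ne0$. Hence $c=0$, and the image is the ideal sheaf $I_v$ of a point. As $\dim\Lambda\ge3$, we have $\Ext^1(I_v,\oh_\Lambda)=0$. So the inclusion $I_v\subset G$ lifts to $E_\Lambda$. By reflexivity the lift extends to a section of $E_\Lambda$. But every section maps to zero in $G$, a contradiction.

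\medskip
\textbf{Step 2.} \emph{We have $w_1=1$ and $w_2=2$.}

View the second fundamental form (\ref{sff}) as a linear map
\[
B\colon U\otimes W_\Lambda\longrightarrow\Hom(\Omega_\Lambda(1),G).
\]
It is nonzero by Lemma \ref{nonzero}. Take a general $x\in\Lambda$ and a general $h\in\Omega_\Lambda(1)(x)$, and let $\Lambda'$ be the hyperplane $\{h=0\}$. As $\Lambda$ moves among the subspaces containing $\Lambda'$, the space $W_\Lambda(x)$ stays inside $W_{\Lambda'}(x)$. Therefore, for every $f$ in the image of $B$, the vector $f_x(h)$ lies in the line $W_{\Lambda'}(x)/W_\Lambda(x)$.

Let $f,g$ be nonzero elements of the image of $B$. Then $f_x(h)$ and $g_x(h)$ are proportional for all $h$. Since $f_x$ has rank at least $2$, the map $g_x$ is a multiple of $f_x$. So $g=cf$ for a rational function $c$, which is constant by Step 1. Hence there is a bilinear form $\beta$ on $U\times W_\Lambda$ such that
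\[
\phi(u\otimes h\otimes w)=\beta(u,w)\,f(h).
\]

Let $W'_\Lambda=\{w\in W_\Lambda\mid\beta(U,w)=0\}$. We claim that the family $W'_\Lambda\otimes\oh_\Lambda$ descends. Fix a general $x$. Let $\sigma$ be an $E(x)$-valued function on a small open subset of $p^{-1}(x)$ with $\sigma(\Lambda)\in W'_\Lambda(x)$. By the definition of $W'_\Lambda$, all first derivatives of $\sigma$ take values in $W_\Lambda(x)$. So for any two vector fields $\xi,\eta$ we have $\partial_\xi\partial_\eta\sigma\equiv\partial_\eta\partial_\xi\sigma$ modulo $W_\Lambda(x)$. At a point where $\xi=u\otimes h$ and $\eta=u'\otimes h'$, this reads
\[
\beta(u,\partial_\eta\sigma)\,f_x(h)=\beta(u',\partial_\xi\sigma)\,f_x(h').
\]
For general $h,h'$ the vectors $f_x(h)$ and $f_x(h')$ are independent, so both sides vanish. Thus $\partial_\eta\sigma\in W'_\Lambda(x)$ for all $\eta$, and the claim follows from Lemma \ref{descent}.

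Since $E$ is stable with $c_1(E)\le0$ and $W'_\Lambda\ne W_\Lambda$, we get $W'_\Lambda=0$. Hence $w_j\le\dim U=j$. By (\ref{chain}), $w_i=i$ for all $i\le j+1$.

\medskip
\textbf{Step 3.} \emph{Construction of the homomorphism.}

We now work on $\mathcal U_1$. The sections of the sheaves $E_H$ span a saturated subsheaf of rank one of the reflexive sheaf $p^*E$. It is a line bundle which is trivial on the fibers of $q$, so it equals $q^*\oh(-d)$ for some $d$. The inclusion does not vanish along a divisor. For general $x$, it therefore gives a rational map
\[
\psi\colon p^{-1}(x)\cong\PP^{n-1}\dashrightarrow\PP(E(x))
\]
defined by forms of degree $d$ without common factor. By Lemma \ref{nonzero} and Step 1 for $j=1$, the image of $\psi$ has dimension at least $2$. Since $w_2=2$, the map $\psi$ takes a general line into a line.

Restrict $\psi$ to a general plane. Its image is a surface which contains the line through two general points, so it is a plane. The preimage of a general line of this plane is a curve of degree $d$. This curve contains a line, and it is reduced and irreducible by Bertini's theorem. Hence $d=1$, and
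\[
\Hom(\Omega_{\PP^n}(1),E)=H^0(E\otimes Q)=H^0(p^*E\otimes q^*\oh(1))\ne0.\qedhere
\]
\end{proof}

\subsection{Sums of null correlation bundles}

Proposition \ref{growth} no longer applies once the stable subsheaves under consideration have become null correlation bundles. The next result covers this situation.

\begin{proposition}\label{boundary}
Let $\Lambda$ be a general linear subspace of dimension $\rho+1$, where $3\le\rho+1<n$. Suppose that $c_1(E)=0$ and that $N^{\oplus k}$ is a saturated subsheaf of $E_\Lambda$, where $N$ is a null correlation bundle on $\Lambda$, $k\ge2$ and $r\le k\rho+1$. Then $\rho=k=2$. Moreover, $E$ is the reflexive pullback of $\wedge^2\widetilde N/\oh$ under a linear projection $\PP^n\dashrightarrow\PP^5$, where $\widetilde N$ is a null correlation bundle on $\PP^5$.
\end{proposition}
\begin{proof}
Suppose first that $r=k\rho$. By Proposition \ref{nc}(3), the family $\End(E_\Lambda)\otimes\oh_\Lambda\subset\sEnd(E_\Lambda)$ has zero second fundamental form. By Lemmas \ref{descent} and \ref{trivial}, $\dim\End(E)\ge k^2$, which is impossible.

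Hence $r=k\rho+1$, and $E_\Lambda/N^{\oplus k}$ is an ideal sheaf $I_Z$ with $c_1=0$. The isotypic subsheaves $N^{\oplus k}$ form a family, which does not descend because $E$ is stable. So there is a nonzero map $\Omega_\Lambda(1)\otimes N\to I_Z$. By Proposition \ref{nc}(2), every nonzero map $\Omega_\Lambda(1)\otimes N\to\oh_\Lambda$ is onto, and $H^1(N)=0$. Therefore $Z=\emptyset$ and
\begin{align}\label{sum}
E_\Lambda\cong N^{\oplus k}\oplus\oh_\Lambda .
\end{align}

Among the lines along which $E$ is locally free, consider those on which $E$ is not trivial. Let $D$ be the reduced divisorial part of the closure of this locus in the Grassmannian of lines. By (\ref{sum}) and Kleiman's transversality theorem \cite{Kle}, $D$ cuts out on the lines of $\Lambda$ the reduced linear complex of jumping lines of $N$. Thus $D$ has degree one. It is defined by a skew form $\omega$ on $V$, and $\omega|_{\widehat\Lambda}$ defines $N$.

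Put $P^0=\PP^n\setminus\PP(\ker\omega)$ and $K=K_\omega|_{P^0}$. The complement of $P^0$ has codimension at least $4$, and $\Lambda\subset P^0$. Let $Y\to P^0$ be the Grassmann bundle of $\rho$-dimensional subspaces of $K$, with tautological subbundle $\mathcal T$. Consider the morphism
\[
\pi\colon\{(x,\Lambda)\mid x\in\Lambda,\ \widehat\Lambda\not\subset x^\perp\}\longrightarrow Y,\qquad (x,\Lambda)\longmapsto(\widehat\Lambda\cap x^\perp)/x .
\]
It is smooth and its fibers are affine spaces. On a general $\Lambda$ we have $\pi^*\mathcal T=N$, and the relative tangent bundle of $\pi$ is $U\otimes\ker(\Omega_\Lambda(1)\to N)$.

By Proposition \ref{nc}(2), the second fundamental form of the summand $\oh_\Lambda$ in (\ref{sum}) vanishes on this relative tangent bundle. As in Lemma \ref{descent}, this family is then the pullback under $\pi$ of a saturated rank one subsheaf of the pullback of $E$ to $Y$. Such a subsheaf is a line bundle $(\det\mathcal T)^{d}\otimes\oh(a)$. Restricting to $\Lambda$, we find $a=0$. Pushing forward to $P^0$, we obtain $d\ge0$ and a nonzero homomorphism
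\[
\mathbb S_{(d^\rho)}K\longrightarrow E|_{P^0},
\]
where $\mathbb S$ denotes the Schur functor.

Let $\varpi\colon P^0\to\PP(V/\ker\omega)=\PP^{2t+1}$ be the projection, and let $\widetilde N$ be the null correlation bundle defined by $\omega$ on the target. The bundle $K$ is an extension of $\varpi^*\widetilde N$ by a trivial bundle. So $\mathbb S_{(d^\rho)}K$ has a filtration with quotients of the form $\varpi^*\widetilde N_\lambda$. These are stable of slope $0$, since their restrictions to a general $\PP^{2t+1}\subset P^0$ are. It follows that $E|_{P^0}\cong\varpi^*\widetilde N_\lambda$ for some $\lambda$.

On $\Lambda$, the bundle $\varpi^*\widetilde N$ is the orthogonal sum of $N$ and a trivial bundle. By (\ref{sum}) and Proposition \ref{nc}(1), the $Sp_{2t}$-module of highest weight $\lambda$ restricts to $Sp_\rho$ as $k$ copies of the standard module plus one trivial module. Its weights are invariant under signed permutations, so all their coordinates lie in $\{0,\pm1\}$. Hence $\lambda=(1^i)$, and $i\ge2$ since $k\ge2$. If $\rho\ge4$, the restriction would have a weight with two nonzero coordinates. Thus $\rho=2$, and exactly one weight has first coordinate zero.

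If $i<t$, the Weyl orbit of $(1^i)$ contains at least two weights with first coordinate zero. If $i=t\ge3$, so does the Weyl orbit of the weight $(1^{t-2})$. Therefore $i=t=2$. Then $\widetilde N_\lambda=\wedge^2\widetilde N/\oh$ has rank $5$, and $k=2$.
\end{proof}

\section{The restriction theorems}

In this section we prove Theorems \ref{main1} and \ref{main2}. Let $H$ be a general hyperplane.

We first check that the listed sheaves are exceptions. The fiber of the summand $\oh_H$ in (\ref{split}) is spanned by the equation of $H$. So a nonzero map $\Omega_{\PP^n}(1)\to E$ gives a nonzero section of $E_H$. This settles cases (1) and (2) of Theorem \ref{main1} and the ``if'' part of Theorem \ref{main2}. In case (3), let $s$ be a nonzero section of $N_H$. The image of $s\wedge N_H$ in $E_H$ has rank $2$ or $3$. It has $c_1\ge0$, because $N_H$ is semistable by Theorem \ref{maruyama}. So $E_H$ is not stable.

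We prove the two converse statements together, by induction on $n$. For $n\le3$, Theorem \ref{main1} is empty and Theorem \ref{main2} follows from Theorem \ref{maruyama}. Let $n\ge4$ and assume both theorems in smaller dimension. The induction hypothesis enters through the following lemma.

\begin{lemma}\label{induction}
Let $3\le m<n$, let $G$ be a torsion free sheaf on $\PP^m$, and let $H'\subset\PP^m$ be a general hyperplane.
\begin{enumerate}
\item If $G$ is stable and reflexive of rank less than $m$, then $G_{H'}$ is stable, unless $G$ is a twist of a null correlation bundle.
\item Let $\nu$ be a rational number with denominator less than $m$. If $\mu_{\max}(G)\le\nu$ and every stable factor of $G$ has rank at most $2m-4$, then $\mu_{\max}(G_{H'})\le\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $m=3$ this is Theorem \ref{barth}. For $m\ge4$ we have $m-1\le 2m-5$, and the sheaves in Theorem \ref{main1}(2), (3) have rank at least $m$.

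(2) We may assume that $G$ is stable and reflexive and that $G_{H'}$ is not semistable. After a twist, $G$ or $G^\vee$ has $c_1=-1$ and contains $\Omega_{\PP^m}(1)$. We apply Proposition \ref{omega}(2). In the first case $\nu\ge\mu(G)\ge-1/m$, so $\nu\ge0\ge\mu_{\max}(G_{H'})$. In the second case $\nu\ge\mu(G)>0$, so $\nu\ge 1/(m-1)\ge\mu_{\max}(G_{H'})$.
\end{proof}

\begin{proposition}\label{step}
Let $E$ be a stable reflexive sheaf of rank $r\ge2$ on $\PP^n$. Suppose that either
\begin{enumerate}
\item[(a)] $r\le2n-5$ and $E_H$ is not stable, or
\item[(b)] $r\le 2n-4$ and $E_H$ is not semistable.
\end{enumerate}
Then, up to dual and twist, $E$ is as in Theorem \ref{main1} in case \textup{(a)}, and as in Theorem \ref{main2} in case \textup{(b)}.
\end{proposition}
\begin{proof}
Refine the H-N filtration of $E_H$ to a filtration with stable quotients. There are at least two quotients, so the first or the last has rank at most $r/2$. After dualizing if necessary, $E_H$ has a stable reflexive subsheaf of slope $\nu=\mu_{\max}(E_H)$ and rank $\rho\le n-2$. We use the numbers $w_j$ attached to $(\rho,\nu)$, with $\Lambda_1=H$.

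\medskip
\textbf{Case I}: $\rho=1$.

After a twist, $\nu=0$. Then $c_1(E)\le0$, and $c_1(E)<0$ in case (b). By Proposition \ref{omega}(1), it suffices to prove that $\Hom(\Omega_{\PP^n}(1),E)\ne0$. Assume the contrary. We show by induction on $j$ that
\begin{align}\label{double}
\mu_{\max}(E_{\Lambda_j})=0\quad\text{and}\quad w_j\ge2j-1\qquad(1\le j\le n-2).
\end{align}
This holds for $j=1$. Suppose that it holds for some $j$. Put $m=n-j$, and let $G$ be the quotient of $E_{\Lambda_j}$ in Lemma \ref{nonzero}. Then
\[
\rk G\le r-(2j-1)\le 2m-3 .
\]
If $\rk G=2m-3$, then $r=2n-4$, so we are in case (b) and $c_1(G)<0$.

Let $j\le n-3$. If all stable factors of $G$ have rank at most $2m-4$, then $\mu_{\max}(G_{\Lambda_{j+1}})\le0$ by Lemma \ref{induction}(2). Otherwise $G$ is stable of rank $2m-3$ with $c_1(G)<0$, and $\Hom(\Omega_{\Lambda_j}(1),G)\ne0$ by Lemma \ref{nonzero}. Then Proposition \ref{omega}, applied to $G^{\vee\vee}$, gives the same inequality. Hence $\mu_{\max}(E_{\Lambda_{j+1}})=0$, and $w_{j+1}\ge w_j+2$ by Proposition \ref{key}. This proves (\ref{double}).

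Now take $j=n-2$. The sheaf $G$ on the plane $\Lambda_{n-2}$ is either zero or of rank one with $c_1(G)<0$. In both cases $\Hom(\Omega_{\Lambda_{n-2}}(1),G)=0$, contrary to Lemma \ref{nonzero}.

\medskip
\textbf{Case II}: $2\le\rho\le n-2$.

Put $k=n-\rho-1\ge1$. Suppose that $\mu_{\max}(E_{\Lambda_j})=\nu$ and $w_j\ge j$ for some $j\le k$; this holds for $j=1$. Let $m=n-j\ge\rho+1$. Then $E_{\Lambda_j}$ has at least $j$ stable factors of rank $\rho\le m-1\le2m-4$. The remaining ones have total rank $r-j\rho\le2m-4$. The denominator of $\nu$ divides $\rho$, so Lemma \ref{induction}(2) gives $\mu_{\max}(E_{\Lambda_{j+1}})=\nu$.

By Lemma \ref{induction}(1) and Proposition \ref{growth}, we have $w_{j+1}\ge j+1$, unless $E_{\Lambda_j}$ contains a twisted null correlation bundle of rank $\rho$ and slope $\nu$. The latter requires $m=\rho+1$, that is, $j=k$. We conclude that, for $\Lambda=\Lambda_k$, the sheaf $E_\Lambda$ has a saturated subsheaf $F^{\oplus k}$, where $F$ is stable of rank $\rho$ and slope $\nu=\mu_{\max}(E_\Lambda)$. Observe that
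\begin{align}\label{count}
(k+1)\rho=\rho(n-\rho)\ge 2n-4\ge r .
\end{align}
So every stable factor of $E_\Lambda$ has rank at most $\rho<\dim\Lambda$. By Theorem \ref{maruyama}, the H-N filtration of $E_\Lambda$ restricts to that of $E_{\Lambda_{k+1}}$. Its first step descends by Lemma \ref{descent}, so it is all of $E_\Lambda$. Therefore $\nu=\mu(E)$ and $E_H$ is semistable.

We are thus in case (a). Hence $\rho\le n-3$ and $k\ge2$, and (\ref{count}) improves to $(k+1)\rho>r$. In particular $w_{k+1}\le k$. By the above, $E_\Lambda$ contains a twisted null correlation bundle of slope $\nu$. It is isomorphic to $F$, for otherwise (\ref{socle}) would give $(k+1)\rho\le r$. After a twist, $c_1(E)=0$ and $F$ is a null correlation bundle. Moreover,
\[
k\rho=\rho(n-1-\rho)\ge2n-6\ge r-1 .
\]
Proposition \ref{boundary} gives $\rho=k=2$. So $n=5$, and $E$ is as in Theorem \ref{main1}(3).
\end{proof}

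Proposition \ref{step} proves Theorem \ref{main1}, and it proves Theorem \ref{main2} for stable sheaves. Finally, let $E$ be semistable of rank $r\le2n-4$, with $E_H$ not semistable. Then some stable factor of $E$ is not semistable on $H$. Up to dual and twist, its slope is $-1/r'$ for some $r'\ge n$. The rank of every stable factor of $E$ is then a multiple of $r'$. Since $r<2n$, the sheaf $E$ is stable. This completes the induction, and with it the proofs of Theorems \ref{main1} and \ref{main2}.

\section{Examples and optimality of the bounds}

We begin by showing that case (2) of Theorem \ref{main1} occurs in all possible ranks.

\begin{ex}[Stable bundles containing $\Omega_{\PP^n}(1)$]\label{ex:bundles}
Let $n\ge2$, $t\ge0$ and $B=Q\oplus\oh(1)^{\oplus t}$. Let $D$ be a smooth hypersurface of positive degree $\delta\in\{t,t+1\}$. Since $\rk B>\dim D$, a general map $\gamma\colon B\to\oh_D(a)$ with $a\gg0$ is onto. Its kernel $K$ is a vector bundle of rank $n+t$, with $c_1(K)=t+1-\delta\in\{0,1\}$. Moreover, $K^\vee\supset B^\vee\supset\Omega_{\PP^n}(1)$.

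We claim that $K$ is stable. A proper nonzero saturated subsheaf of $K$ has the form $K'=B'\cap K$, with $B'$ saturated in $B$. As $B/B'$ has positive degree, $c_1(B')\le t$. If $c_1(B')<0$, then $c_1(K')<0$. The subsheaves $B'$ with $c_1(B')\ge0$ form a bounded family (see \cite[Lemma 1.7.9]{HL}). Since $B^\vee(1)$ is globally generated, vanishing on a given $B'$ imposes at least $h^0(\oh_D(a-1))$ conditions on $\gamma$. So for $a\gg0$ a general $\gamma$ is nonzero on each of them, and then $c_1(K')=c_1(B')-\delta\le c_1(K)-1$. This proves the claim.
\end{ex}

The exceptions of larger rank are attached to a line and to a conic.

\begin{ex}[The sheaves $E_1$ and $E_2$]\label{ex:curves}
Let $n\ge4$, $e\in\{1,2\}$ and $A=\CC^2$. Fix an inclusion $\Sym^eA\subset V$, and let $C_e\subset\PP^n$ be the curve of all points $[a^e]$ with $a\in A\setminus\{0\}$. Put
\[
R=\Sym^{e+1}A\subset A\otimes\Sym^eA\subset A\otimes V,
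\]
and define $E_e$ by the exact sequence
\begin{align}\label{steiner}
0\longrightarrow A\otimes\oh(-1)\longrightarrow\bigl((A\otimes V)/R\bigr)\otimes\oh\longrightarrow E_e\longrightarrow0 .
\end{align}
Equivalently, $E_e=(A\otimes Q)/(R\otimes\oh)$. The tensors of rank one in $R$ are the $a\otimes a^e$. So the first map of (\ref{steiner}) drops rank exactly along $C_e$, which has codimension at least $3$. Hence $E_e$ is reflexive, of rank $2n-e-2$, with $c_1(E_e)=2$.
\end{ex}

\begin{proposition}\label{sharp}
The sheaves $E_1$ and $E_2$ are stable. On a general hyperplane, $E_1$ is not semistable and $E_2$ is not stable.
\end{proposition}
\begin{proof}
Put $r=2n-e-2$. Suppose that $G$ is a torsion free quotient of $E_e$ with $0<\rk G<r$ and $\mu(G)\le2/r$. Since $G$ is a quotient of $A\otimes Q$, we have $c_1(G)=1$ and $\rk G\ge r/2\ge2$.

Choose $a\in A$ such that the image $G_a$ of $a\otimes Q$ in $G$ is nonzero. Then $c_1(G_a)\ge1$, and $G/G_a$ is a quotient of $Q$. So $c_1(G_a)=1$, and $G/G_a$ is supported in codimension at least $2$. By Lemma \ref{subQ}, $G_a=Q/(V'\otimes\oh)$ for some subspace $V'$, possibly zero. This sheaf is reflexive, as $\PP(V')$ has codimension $\rk G+1\ge3$. Hence $G=G_a$.

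Since $H^0(Q^\vee)=H^1(Q^\vee)=0$, we have $\Hom(Q,G)=\End(Q)=\CC$. So $b\otimes Q$ maps to zero in $G$ for some nonzero $b\in A$. The image of $R$ in $(A/b)\otimes V$ is $\Sym^eA$. Thus $G$ is a quotient of $Q/(\Sym^eA\otimes\oh)$, which has rank $n-e-1<r/2$. This contradiction shows that $E_e$ is stable.

A general hyperplane $H$ contains a point $[a^e]$ of $C_e$. By (\ref{steiner}), the map $a\otimes T_H(-1)\to E_e|_H$ is nonzero, and it kills the section $a\otimes a^e$. Its image therefore has rank at most $n-2$ and $c_1\ge1$. Now
\[
\frac1{n-2}\ge\frac2{2n-e-2}=\mu(E_e),
\]
and the inequality is strict for $e=1$. The assertion follows.
\end{proof}

The sheaves $E_1$ and $E_2$ have ranks $2n-3$ and $2n-4$. In both cases $c_1=2$ is not congruent to $0$ or $\pm1$ modulo the rank. So no twist of these sheaves or of their duals satisfies the conclusions of Theorems \ref{main1} and \ref{main2}. Together with Proposition \ref{sharp}, this gives Theorem \ref{main3}.

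\end{document}
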